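\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\tv}{\mathbf{t}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}
\title{Figure-eights and hairs under parabolic flows of curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that an anisotropic curve shortening flow shrinks every balanced figure-eight to a point exactly when the flow is independent of the orientation of the curve. Balanced figure-eights also shrink to points on the sphere and in the hyperbolic plane, but under a crystalline flow they can collapse to a segment. The main step is to prove the no-hair conjecture for smooth, orientation-independent, uniformly parabolic flows on surfaces, and for generic plane curves moving by any positive power of curvature.
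\end{abstract}
\maketitle

\section{Introduction}

Write $\theta$, $\kappa$ and $V$ for the tangent angle, curvature and normal velocity of a curve, and call a figure-eight \emph{balanced} if its lobes have equal area. Our main result is the following.

\begin{theorem}\label{main}
\begin{enumerate}
\item[(i.)] Let $a$ be a smooth, positive, $2\pi$-periodic function. The flow $V=a(\theta)\kappa$ in $\R^2$ shrinks every balanced figure-eight to a point at the first singular time if and only if $a$ is $\pi$-periodic.
\item[(ii.)] On the round sphere and in the hyperbolic plane, the curve shortening flow of every balanced figure-eight becomes singular in finite time, and it shrinks to a point at that time.
\end{enumerate}
\end{theorem}

Grayson \cite{G2} conjectured the case $a\equiv1$. Drugan, He and Warren \cite{DHW} proved that case for curves with an interior axis of symmetry and two inflection points, and Angenent, Sesum and Sun \cite{ASS} have recently removed both assumptions.

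The flows in (i.) have a Legendrian meaning. In $\R^3$ with contact form $dz-y\,dx$, a velocity $f_sN+f\partial_z$, where $N$ is the horizontal unit normal, preserves Legendrian curves \cite[Lemma 2]{DHW}. Take $f=\lambda(\theta)+c(t)$, where $\lambda'=a$ and $c(t)$ keeps the height of one marked point fixed. The projection to the $xy$-plane then moves by $V=a(\theta)\kappa$.

\begin{corollary}\label{leg}
If $a$ is $\pi$-periodic, this flow shrinks to a point every closed Legendrian curve whose projection is a figure-eight.
\end{corollary}

We deduce Theorem \ref{main} from a result on arbitrary closed curves. It concerns two classes of flows.
\begin{enumerate}
\item[(A)] $M$ is an oriented Riemannian surface, and $V=V(\tv,k)$ is a smooth function of the unit tangent vector and the curvature, with $V(-\tv,-k)=-V(\tv,k)$. Over compact subsets of $M$,
\[
C^{-1}\le V_k\le C,\qquad |\nabla^hV|+|k|\,|\nabla^vV|\le C(1+k^2),
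\]
where $\nabla^h,\nabla^v$ are the horizontal and vertical derivatives in $\tv$.
\item[(B)] $M=\R^2$ and $V=a(\theta)|\kappa|^{\alpha-1}\kappa$, where $\alpha>0$, $\alpha\ne1$, and $a$ is smooth, positive and $\pi$-periodic. Solutions are limits of regularized flows, as in Definition \ref{sol}.
\end{enumerate}
At a finite time $T$ the curves converge to a limit $\gamma^*:S^1\to M$. As in \cite{ASS}, we say that $\gamma^*$ has a \emph{hair} if it maps two disjoint closed arcs of $S^1$ homeomorphically onto the same arc.

\begin{theorem}\label{hair}
Let $\gamma$ be a closed solution on $[0,T)$, $T<\infty$, that stays in a compact set and has a smooth immersed initial curve $\gamma_0$. Then $\gamma^*$ has no hair in each of the following cases.
\begin{enumerate}
\item[(i.)] The flow is in class \textup{(A)} and $\gamma_0$ is not a multiple cover.
\item[(ii.)] The flow is in class \textup{(B)}, $\alpha>1$, and the self-intersections of $\gamma_0$ are transverse.
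\item[(iii.)] The flow is in class \textup{(B)}, $\alpha<1$, the self-intersections of $\gamma_0$ are transverse, and its curvature has finitely many zeros.
\end{enumerate}
In particular, if $M=\R^2$ and the area of the set of points with nonzero winding number tends to zero, then the curve shrinks to a point.
\end{theorem}

The theory of uniformly parabolic flows on surfaces is due to Angenent \cite{A2,A3} and Oaks \cite{O}, and it left the possibility of hairs open; see \cite[Theorem 6.1]{O} and \cite[p.~176]{CZ}. The main theorem of \cite{ASS} is the case $M=\R^2$, $V=\kappa$ of Theorem \ref{hair}. Its proof counts complex zeros, and so depends on analyticity as well as uniform parabolicity. Class (A) lacks the first property, and class (B), which contains the affine flow $\alpha=1/3$, lacks both. For \emph{embedded} curves moving by a power of curvature, collapse to a point was proved in \cite{AST} for $\alpha=1/3$ and in \cite{ACL} for all $\alpha$. The hypotheses in (ii.) and (iii.) are generic. We do not know whether the one on inflection points can be dropped.

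Here is the idea of the proof. Along a hair, the difference of two branches vanishes at time $T$ and has boundedly many zeros beforehand; this is also the starting point of \cite{ASS}. In class (A), we blow up at a weighted maximum of the difference and find a solution of the heat equation with infinitely many sign changes. For $\alpha>1$, the difference can disappear only if the curve touches its own translates too often. For $\alpha<1$, fast diffusion prevents any piece of the curve from becoming straight, and curved pieces are handled as in class (A). Some hypothesis on the speed is needed: in Section \ref{crys} an explicit balanced figure-eight collapses to a segment under crystalline flow.

\section{Parabolic flows and their limit curves}

We parametrize solutions so that $\gamma_t=V\mathbf n$, and in class (A) we put $\alpha=1$. For class (B), let $\gamma^\e$ be the smooth solution, starting at $\gamma_0$, of
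\[
V=a(\theta)f_\e(\kappa),\qquad f_\e(k)=k(k^2+\e^2)^{(\alpha-1)/2},\qquad 0<\e\le1.
\]
Note that $f_\e'(k)\asymp f_\e(k)/k$, where $\asymp$ denotes two-sided bounds independent of $\e$.

\begin{definition}\label{sol}
We call $\gamma$ a \textbf{solution} of \textup{(B)} on $[0,T)$ if there is a sequence $\e\to0$ with the following property. For every $T'<T$, the flows $\gamma^\e$ eventually exist on $[0,T']$, have uniformly bounded curvature there, and converge uniformly to $\gamma$.
\end{definition}

Tangents and arclength then converge too. The maximum principle for
\begin{equation}\label{Veq}
V_t=V_k(V_{ss}+\kappa^2V)+V_\theta V_s
\end{equation}
shows that a solution exists for a short time and continues as long as the curvature bounds do. In class (B), we always apply maximum principles and count zeros on $\gamma^\e$, for $t\le T'$ and $\e$ small depending on $T'$. The resulting constants will be independent of $T'$ and $\e$. We pass to subsequences freely.

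We use \emph{Sturm's theorem} in the following form \cite{A1}. Consider a nontrivial solution of a linear parabolic equation with smooth coefficients, on a circle or on an interval at whose ends it does not vanish. Its number of zeros is finite at positive times and non-increasing, and each multiple zero lowers it. For class (A) and for the regularized flows, the same holds for intersections, with tangencies as the multiple zeros \cite[Section 1]{A3}. This applies to two solutions that initially meet finitely often, while no endpoint of one lies on the other. It also applies to the self-intersections of a closed solution that is not a multiple cover.

In normal coordinates, a branch $y=u(x,t)$ satisfies an equation $u_t=G(x,u,p,z)$, where $p=u_x$ and $z=u_{xx}$. The function $G$ does not depend on the orientation of the branch. For $|p|\le2$ and $|z|$ larger than some $z_0$,
\begin{equation}\label{struct}
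G/z\asymp G_z\asymp|z|^{\alpha-1},\qquad |G_x|+|G_u|+|zG_p|\le Cz^2G_z .
\end{equation}
For the regularized flows $G=G(p,z)$, and for $|p|\le2$ and all $z$,
\begin{equation}\label{structB}
G_z\asymp(z^2+\e^2)^{(\alpha-1)/2},\qquad |G_p|\le C|z|G_z .
\end{equation}

For class (A), the rest of this section is essentially in \cite{A2,A3}. We give proofs that cover both classes.

\begin{lemma}\label{limit}
The total curvature $\int|\kappa|\,ds$ is bounded. As $t\to T$, the arclength measures converge to a measure $ds^*\le C\,ds_0$ on $S^1$, and $\gamma(\cdot,t)$ converges uniformly to a map $\gamma^*$. If the mass $L^*$ of $ds^*$ is zero, then $\gamma^*$ is constant.
\end{lemma}

\begin{proof}
We have $\partial_t\,ds=-\kappa V\,ds$ and $|V|^{1+1/\alpha}\le C_1\kappa V+C_2$. Thus $e^{-Ct}ds$ is non-increasing and $\iint|V|^{1+1/\alpha}ds\,dt\le C$. By H\"older's inequality, for $t_1<t_2$,
\[
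\int\dist\big(\gamma(\cdot,t_1),\gamma(\cdot,t_2)\big)\,ds_{t_2}\le C(t_2-t_1)^{1/(1+\alpha)} .
\]
If $0<\rho<L^*$, every point lies in an arc of $ds^*$-measure $\rho$. For $t_1$ near $T$ it therefore moves by at most $C\rho+C\rho^{-1}(t_2-t_1)^{1/(1+\alpha)}$, which gives uniform convergence. If $L^*=0$, the curve enters arbitrarily small geodesic discs. By the maximum principle, its greatest distance from the center of such a disc grows at a bounded rate, so it converges to a point.

Write $V=V_0+b\kappa$, where $V_0=V(\tv,0)$ and $b>0$. Then $\partial_sV_0=V_1+\kappa V_2$ for smooth functions $V_1,V_2$ of $\tv$. If $K_M$ is the Gauss curvature, then $\partial_t(\kappa\,ds)=(V_{ss}+K_MV)\,ds$. Integration over the components of $\{\kappa\ne0\}$ gives, for almost every $t$,
\begin{equation}\label{total}
\frac d{dt}\int|\kappa|\,ds\le-2\sum_{\kappa=0}b|\kappa_s|+C\int(1+|\kappa|)\,ds .
\end{equation}
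Gronwall's inequality finishes the proof.
\end{proof}

\begin{lemma}\label{graph}
Let $0<\delta<1/10$ and $0<\eta<r$. In class \textup{(A)}, let $r$ be small depending on $\delta$. Suppose that $t_1$ is sufficiently close to $T$ and that an arc $\gamma(I,t_1)$ is a graph over $[-r,r]$ with $|u|\le r$ and $|u_x|\le\delta$. Then for $t_1\le t<T$, the part of $\gamma(I,t)$ over $|x|\le r-\eta$ is a graph with $|u_x|\le5\delta$.
\end{lemma}

\begin{proof}
Suppose the tangent at a point $P$ of this part is steeper than $5\delta$. Let $\Gamma$ be the solution of the ordinary differential equation $V=0$ that is tangent there, continued until it leaves the disc of radius $4r$. It has bounded curvature, and is straight in class (B), so its chords are steeper than $3\delta$.

By Lemma \ref{limit}, we may assume that points move much less than $\delta\eta$ after time $t_1$. The segments from $P$ to the endpoints of the evolving arc then have slope less than $3\delta$ in absolute value, so these endpoints stay on opposite sides of $\Gamma$. The arc meets $\Gamma$ exactly once at time $t_1$, and hence exactly once at all later times. By Sturm's theorem there is no tangency, a contradiction. The number of sheets over $|x|\le r-\eta$ stays equal to one by continuity.
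\end{proof}

Call $\sigma\in S^1$ \textbf{regular} if, in coordinates centered at $\gamma^*(\sigma)$ and for $t$ near $T$, the branch through $\gamma(\sigma,t)$ is a graph over a fixed interval $(-r,r)$, with bounded slope and curvature. In class (B) we require these bounds for $\gamma^\e$. Near a regular point $\kappa V$ is bounded, so $\gamma^*$ is injective there, and the branch converges in $C^1$. If every point is regular, the solution continues past $T$.

\begin{proposition}\label{reg}
If $L^*>0$, the points that are not regular lie in finitely many arcs, possibly degenerate, of $ds^*$-measure zero. In class \textup{(A)}, regular branches are smooth up to time $T$.
\end{proposition}

\begin{proof}
We first show that there is a $\delta_0>0$ such that $|p|\le\delta_0$ on $[-r,r]\times[t_1,T)$ implies a curvature bound for $|x|\le r/2$. Put $\mathcal L=\partial_t-G_z\partial_x^2-G_p\partial_x$ and $v=u_t$. Then $\mathcal Lv=G_uv$ and $\mathcal Lp=G_x+G_up$. Let $\zeta=r^2-x^2$ and
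\[
Q=\log|v|+p^2/\delta_0+\alpha\log\zeta .
\]
Consider a maximum of $Q$ over $t_1\le t\le T'$, and suppose that $t>t_1$ and $|z|\ge z_0$ there. Then $v_x/v=-2pz/\delta_0-\alpha\zeta'/\zeta$, and \eqref{struct} gives
\[
0\le\mathcal LQ\le G_z\big[(C_0-2/\delta_0)z^2+C\zeta^{-2}\big],
\]
where $C_0\ge10$ is independent of $r$ and $\delta_0$. With $\delta_0=1/C_0$ we get $\zeta|z|\le C$ at that point. So in every case $\zeta^\alpha|v|$ is bounded independently of $T'$, and the curvature bound follows.

Now let $\delta=\delta_0/5$. Collapse the $ds^*$-null arcs of $S^1$ to points. Along some sequence $t_n\to T$, the images of the measures $|\kappa|\,ds$ converge weakly, and the limit has finitely many atoms of mass at least $\delta/4$. Suppose $\sigma$ does not lie over one of these. Then it lies in an arc with small positive $ds^*$-measure on each side of $\sigma$, and with total curvature less than $\delta/4$ at the times $t_n$. Along a subsequence and in suitable coordinates, this arc contains a graph over a fixed interval with slope at most $\delta$. By Lemma \ref{graph} and the previous paragraph, $\sigma$ is regular.

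On a regular branch in class (A), the Krylov--Safonov estimate makes $u_t$ and $u_x$ H\"older continuous up to time $T$. Then so is $u_{xx}$, and Schauder estimates give smoothness.
\end{proof}

Thus a hair provides two distinct regular branches which, for $t$ near $T$, are graphs $u_1,u_2$ over a common interval with
\begin{equation}\label{coincide}
u_1(\cdot,T)=u_2(\cdot,T).
\end{equation}

\section{Two backward uniqueness lemmas}

No boundary conditions are imposed in this section. The first lemma is a Harnack-type inequality for solutions that change sign. Its last assertion was proved in \cite[Theorem 3.1]{ASS} for spatially analytic solutions of divergence form equations.

\begin{lemma}\label{harnack}
Let $w\in C^{2,1}([-1,1]\times[0,T])$ satisfy
\[
|w_t-bw_{xx}|\le\Lambda(|w|+|w_x|),
\]
where $b$ is continuous and $\Lambda^{-1}\le b\le\Lambda$. Suppose each $w(\cdot,t)$ changes sign at most $N$ times. Then for $|x_0|<1$ and $0<t_0<T_1<T$,
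\[
|w(x_0,t_0)|\le C\sup_{[-1,1]\times[T_1,T]}|w|,
\]
where $C$ depends only on $\Lambda,N,x_0,t_0,T_1,T$ and the modulus of continuity of $b$. If $w(\cdot,T)=0$, then $w\equiv0$.
\end{lemma}

\begin{proof}
The last assertion follows from the inequality after extending $w$ by zero past $T$. Let $E_n=t^{n^2}(1-x^2)^n$. It suffices to find one $n$ such that, for every admissible $w\not\equiv0$, the maximum of $E_n|w|$ is attained in $t\ge T_1$. If there is none, then for each $n$ some $E_n|w_n|$ has a positive maximum at a point $(x_n,t_n)$ with $t_n<T_1$. Set
\[
\beta_n=\frac{2nx_n}{1-x_n^2},\qquad\mu_n=\frac{n^2}{t_n},\qquad r_n=(\beta_n^2+\mu_n)^{-1/2}.
\]
Then $r_n^2\le t_n/n^2$ and $r_n\le C(1-|x_n|)/n$, so the domains of
\[
W_n(\xi,\tau)=w_n(x_n+r_n\xi,\,t_n+r_n^2\tau)/w_n(x_n,t_n)
\]
exhaust $\R^2$. We may assume $r_n\beta_n\to\beta$ and $r_n^2\mu_n\to\mu\ge0$, with $\beta^2+\mu=1$. In the Taylor expansion of $\log E_n$, the remainder is $O(\xi^2/n+\tau^2/n^2)$. Hence
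\[
|W_n|\le(1+o(1))\,e^{\beta\xi-\mu\tau}
\]
on compact sets. By interior estimates, a subsequence converges locally uniformly to a solution of $W_\tau=b_0W_{\xi\xi}$, where $b_0>0$ is constant and $W(0,0)=1$. Each $W(\cdot,\tau)$ changes sign at most $N$ times.

The function $v=e^{-\beta\xi+\mu\tau}W$ is bounded on $\R^2$ and solves $v_\tau=b_0(\partial_\xi+\beta)^2v+\mu v$. Its Fourier transform is therefore supported where $i\omega=b_0(ik+\beta)^2+\mu$. This set consists of two points $\pm(k_0,\omega_0)$, with $k_0^2=\beta^2+\mu/b_0>0$. Since $v$ is bounded and real, $v=c\cos(k_0\xi+\omega_0\tau+\varphi)$ with $c\ne0$. So $W(\cdot,0)$ changes sign infinitely often, a contradiction.
\end{proof}

The second lemma needs no lower bound on the diffusion. It counts critical points at a given level instead of zeros at a given time. Like the argument of \cite{ASS}, its proof follows a localized integral of a concave function, but here the gradient enters the integrand.

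\begin{lemma}\label{degenerate}
Let $w^\e$ be a sequence of smooth functions. Suppose that for every $T'<T$ the following hold on $[-1,1]\times[0,T']$ for small $\e$, with fixed $\Lambda$ and $N$.
\begin{enumerate}
\item[(a.)] $w^\e_t=b^\e(w^\e_{xx}+c^\e w^\e_x)$, where $0<b^\e\le\Lambda$ and $|c^\e|\le\Lambda$.
\item[(b.)] For each $y\ne0$, at most $N$ points $(x,t)$ satisfy $w^\e=y$ and $w^\e_x=0$.
\item[(c.)] $w^\e\to w$ and $w^\e_x\to w_x$ uniformly.
\end{enumerate}
If $w(\cdot,t)\to0$ in $C^1$ as $t\to T$, then $w(\cdot,0)=0$.
\end{lemma}

\begin{proof}
We first work with $w^\e$ and omit the superscript. Fix $h,\delta,\rho\in(0,1)$ and $\zeta\in C_c^\infty(-1,1)$ with $0\le\zeta\le1$. Put
\[
R=\rho+|w|+h|w_x|,\qquad\Phi(R)=\frac{\sqrt R}{\sqrt R+\delta}.
\]
Then $R\Phi'=\frac12\Phi(1-\Phi)$ and $\frac12\Phi'\le-R\Phi''\le\frac32\Phi'$. For almost every $t$,
\[
\frac d{dt}\int\zeta^2\Phi\,dx=\int_{\{w_x\ne0\}}\zeta^2\Phi'\big(\sgn(w)w_t+h\sgn(w_x)w_{xt}\big)\,dx,
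\]
because $w_t=0$ almost everywhere on $\{w_x=0\}$. Integrate the last term by parts on each component of $\{w_x\ne0\}$. One resulting term is
\[
h^2\zeta^2|\Phi''|w_tw_{xx}=h^2\zeta^2|\Phi''|(w_t^2/b-cw_tw_x).
\]
Since $h|w_x|\le R$, every interior term other than the one containing $w_t^2$ is bounded by $C\zeta\Phi'|w_t|$. Therefore
\begin{align*}
\frac d{dt}\int\zeta^2\Phi\,dx&\ge\int\Phi'\Big(\frac{h^2\zeta^2w_t^2}{2\Lambda R}-C\zeta|w_t|\Big)dx-2h\sum_{w_x=0}\Phi'|w_t|\\
&\ge-Ch^{-2}\int\Phi(1-\Phi)\,dx-2h\sum_{w_x=0}\Phi'(\rho+|w|)|w_t| ,
\end{align*}
where $C$ depends only on $\Lambda$ and $\zeta$.

Where $w_x=0\ne w_t$ we have $w_{xx}\ne0$. These points thus form countably many curves $x=x(t)$, along which $dw/dt=w_t$. By the area formula and (b.), the time integral of the last sum is at most $N\int_\R\Phi'(\rho+|y|)\,dy\le2N$.

Integrate over $[0,T']$, and let $\rho\to0$, $\e\to0$ and $T'\to T$ in that order. For the limit $w$ we obtain
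\[
\int\zeta^2\Phi\,dx\Big|_{t=0}\le4Nh+Ch^{-2}\int_0^T\!\!\int\Phi(1-\Phi)\,dx\,dt .
\]
As $\delta\to0$, the function $\Phi$ tends to the indicator of $\{R>0\}$, so the last integral tends to zero. Hence $\int_{\{w(\cdot,0)\ne0\}}\zeta^2\,dx\le4Nh$. Now let $h\to0$.
\end{proof}

\section{Flows without hairs}

In each case we suppose that there is a hair and consider the branches in \eqref{coincide}.

\subsection{Uniformly parabolic flows}

\begin{proof}[Proof of Theorem \ref{hair}(i.)]
The functions $u_1,u_2$ are smooth up to time $T$ and solve the same equation. Thus $w=u_1-u_2$ solves a linear, uniformly parabolic equation with smooth coefficients. Its zeros are self-intersections of $\gamma$, so by Sturm's theorem their number is bounded for $t<T$ near $T$. But Lemma \ref{harnack} gives $w\equiv0$.
\end{proof}

\subsection{Powers greater than one}

\begin{proof}[Proof of Theorem \ref{hair}(ii.)]
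By Sard's theorem, we can choose the axes so that $\gamma_0$ has nonzero curvature at every horizontal or vertical tangent. Consider a sufficiently small nonzero translation along an axis. The curve $\gamma_0$ meets its translate at most once near each ordered pair of crossing branches, at most once near each tangent parallel to the translation, and nowhere else. Translates of $\gamma^\e$ are solutions. By Sturm's theorem, $\gamma^\e$ is therefore tangent to such a translate at most $N$ times in total, with $N$ independent of the translation and of $\e$.

Shrinking the branches and exchanging the axes if necessary, we may assume that they have slope at most $2$. The difference $w^\e=u_1^\e-u_2^\e$ satisfies
\[
w^\e_t=\Big(\int_0^1G_z\Big)w^\e_{xx}+\Big(\int_0^1G_p\Big)w^\e_x ,
\]
where the integrals run along the segment joining the two values of $(p,z)$. The curvatures are bounded and $\alpha>1$, so \eqref{structB} gives (a.) of Lemma \ref{degenerate}. A point with $w^\e=y$ and $w^\e_x=0$ is a tangency between $\gamma^\e$ and $\gamma^\e+(0,y)$. Since $w^\e$ is small near time $T$, (b.) holds too. Hence the branches share an arc at some time $t'<T$.

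On $[0,t']$ the curvature and speed are bounded. So there is a $\tau>0$ with the following property. If two branches share an arc at a time $t\le t'$, then, over a subinterval of its projection to one axis, they are graphs of slope at most $2$ during $[\max(t-\tau,0),t]$, and their difference is small enough for (b.). The number $\tau$ does not depend on the length of the shared arc. Finitely many applications of Lemma \ref{degenerate} now show that two branches of $\gamma_0$ share an arc, contrary to transversality.
\end{proof}

\subsection{Powers less than one}

Let $N$ bound the numbers of self-intersections and of zeros of curvature of $\gamma_0$. By \eqref{Veq} and Sturm's theorem, the curvature of $\gamma^\e$ has at most $N$ zeros at each time, and at most $N$ multiple zeros in total. We may assume that the times and tangent directions of the multiple zeros converge as $\e\to0$. There is then a $t_0<T$ such that all zeros are simple on $[t_0,T']$ for small $\e$. At a zero of $\kappa$,
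\begin{equation}\label{infl}
\theta_t=V_s=af_\e'(0)\,\theta_{ss}.
\end{equation}
So the value of $\theta$ at each inflection point is monotone on $[t_0,T']$: local maxima decrease and local minima increase. By Helly's theorem these values converge, as $\e\to0$, to bounded monotone functions $\theta_j$ on $[t_0,T)$. We choose the lifts so that the limits $\theta_j(T)$ lie in $(-\pi,\pi]$.

\begin{lemma}\label{flat}
No regular branch of $\gamma^*$ contains a straight segment.
\end{lemma}

\begin{proof}
Suppose one does. After a rigid motion, the branch is a graph over some $[0,r]$, oriented to the right, whose slope $p$ tends to zero uniformly as $t\to T$. Let $\bar x<\infty$ be the supremum of all such $r$. We note the following.
\begin{enumerate}
\item[($*$)] For each $d>0$ there is a $\delta>0$ such that, at times near $T$, the branch is never a graph over $[0,\bar x+d]$ with $|p|\le\delta$.
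\end{enumerate}
Otherwise Lemma \ref{graph} would give $p\to0$ on $[0,\bar x+d/2]$.

By \eqref{structB}, where $|p|\le1$ the regularized slopes satisfy
\begin{equation}\label{peq}
p_t=D(p_{xx}+Bp_x^2),\qquad D\asymp(p_x^2+\e^2)^{(\alpha-1)/2},\qquad|B|\le C.
\end{equation}
Put $m=1/(1-\alpha)$ and $n=(1+\alpha)/(1-\alpha)$, so that $\alpha m=m-1$ and $\alpha(n+1)+1=n$. Our barriers are modeled on the separable singular solution of the fast diffusion equation.

\medskip
Step 1. Let $[x_0-d,x_0+d]\subset(0,\bar x)$, and let $t_1$ be so close to $T$ that $|p|<1$ on this interval for $t\ge t_1$. We claim that if $c_1\le p(\cdot,t_1)\le c_2$ on the interval, then
\begin{equation}\label{local}
c_1-C_d(T-t_1)^m\le p(x_0,t)\le c_2+C_d(T-t_1)^m\qquad(t_1\le t<T).
\end{equation}
Let $F=(1-|(x-x_0)/d|^{1+1/\alpha})^{-n}$ and $\phi=C_d(t-t_1)^mF$. The function $F$ is log-convex, $F'(x_0)=F''(x_0)=0$, and direct differentiation gives $|F'|^{\alpha-1}F''\le C(d)F$ away from $x_0$. At a first contact between $p$ and $c_2+\phi$ we have $\phi\le2$, so $\phi_x^2\le2\phi_{xx}$. Then \eqref{peq} gives
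\[
p_t\le C(d)\,C_d^\alpha(t-t_1)^{m-1}F<\phi_t
\]
for large $C_d$, which is impossible. To start the comparison strictly, replace $t_1$ in $\phi$ by a slightly earlier time. The lower bound is proved in the same way.

\medskip
Step 2. Choose $\tau_i\to0$ and set
\[
P_i(x,s)=\tau_i^{-m}p(x,T+\tau_is),\qquad-1\le s<0.
\]
Since $p\to0$, \eqref{local} shows that $P_i(\cdot,-1)$ takes a value in $[-C_d,C_d]$ on each interval as in Step 1. Also, $P_i(\cdot,-1)$ is monotone between at most $N$ break points, which we may assume converge. Let $S$ consist of $0$, $\bar x$, and the limits lying between them. Then $P_i(\cdot,-1)$ is bounded on compact subsets of $(0,\bar x)\setminus S$. By \eqref{local}, so is $P_i(\cdot,s)$, uniformly in $s$ and large $i$.

Consider next the functions $\tau_i^{-m}|\theta_j(T+\tau_is)|$. If $\theta_j(T)\ne0$, they tend to infinity. Otherwise they are non-increasing in $s$, and we may assume that they converge pointwise in $[0,\infty]$. Hence there are $s_0\in(-1,0)$ and $K$ such that, on $[s_0,0)$, each limit is either identically infinite or less than $K$. Fix $x_1\in(0,\bar x)\setminus S$, and increase $K$ so that $|P_i(x_1,s)|\le K-1$.

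Write $P$ for the regularized version of $P_i$. Given $s_1\in(s_0,0)$ and $K'>K$, we conclude that for large $i$, and then small $\e$,
\begin{equation}\label{gap}
P_x\ne0\quad\text{wherever}\quad K\le|P|\le K',\quad s_0\le s\le s_1 .
\end{equation}

\medskip
Step 3. Let $d_0$ be the least distance between points of $S\cup\{x_1\}$. Let $c>0$ be a small constant depending only on the flow, and put $K_1=K+cd_0^{-n}$. Choose $d<d_0/5$, and then $s_1\in(s_0/2,0)$, so that
\[
c\,|s_0/2|^m(5d)^{-n}\ge K_1+1,\qquad C_d|s_1|^m\le\tfrac12 .
\]
Take $K'$ larger than $K$, than $cd^{-n}$, and than the bound for $|P_i|$ at points of $(0,\bar x)$ at distance at least $d$ from $S$. Finally take $i$ large and $\e$ small.

For $s_0\le s\le s_1$, let $X(s)$ be the first point to the right of $x_1$ at which $|P|=K'$. By ($*$), it exists and $X\le\bar x+d$. By \eqref{gap} it is continuous, so the sign of $P$ there is constant. The two signs are treated alike, and we assume it is positive. Then \eqref{gap} also gives $P>-K$ on $[x_1,X]$. By the choice of $K'$, the point $X(s)$ stays within distance $d$ of a single $x_*\in S$.

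We claim that on $x_1\le x\le X(s)$,
\[
P>\psi-K_1,\qquad\text{where}\quad\psi=c(s-s_0)^m(x_*+2d-x)^{-n}.
\]
This holds for $s=s_0$, for $x=x_1$ and for $x=X(s)$. At a first interior contact, $cd_0^{-n}<\psi\le cd^{-n}$, so $\psi_x$ has a positive lower bound independent of $\e$. Also $\tau_i^m|B|\psi_x^2\le\psi_{xx}/2$ for large $i$. Rescaling \eqref{peq}, we find at this point
\[
P_s\ge C^{-1}\psi_x^{\alpha-1}\psi_{xx}\ge C^{-2}c^{\alpha-1}\psi_s>\psi_s ,
\]
provided $c$ is small. This contradiction proves the claim.

It follows that $P(\cdot,s_1)\ge1$ on $[x_*-3d,x_*-d]$, and the same holds for $P_i$. By \eqref{local}, $P_i(x_*-2d,s)\ge1/2$ for all $s\in[s_1,0)$. This contradicts $p\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{hair}(iii.)]
Let $\Sigma$ be the finite set of directions, modulo $\pi$, made up of the $\theta_j(T)$, the directions of $\gamma_0$ at its zeros of curvature, and the limiting directions of the multiple zeros. By Lemma \ref{flat}, the common graph in \eqref{coincide} is not straight. We can therefore restrict it to an interval on which its angle avoids $\Sigma$ and has different values at the two ends. Let $J$ be a closed interval of angles strictly between those values. For $t_1\le t\le T'$, with $t_1$ near $T$, neither regularized branch has an inflection point over this interval. After a reflection, both are convex. Each contains one arc with angle range $J$, which we orient to the right.

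These arcs can be followed back to $t=0$ with $\kappa>0$. Indeed, follow backward a simple zero of $\theta-\theta_0$, where $\theta_0\in J$. It cannot reach a simple zero of $\kappa$, because by \eqref{infl} there would be no nearby zeros of $\theta-\theta_0$ at later times. By the choice of $\Sigma$, it cannot reach a multiple zero or an initial zero of $\kappa$.

With $\theta$ as parameter, the speed on either arc satisfies
\[
V_t=af_\e'(\kappa)\kappa^2(V_{\theta\theta}+V)\quad\text{on }J\times[0,T'].
\]
The coefficient is bounded where $V\le1$, and $V$ has a positive lower bound at $t=0$. By comparison,
\[
V\ge ce^{-Ct}\sin\big(\pi(\theta-\min J)/|J|\big).
\]
So $\kappa$ is bounded below on a smaller interval $J'$. It is bounded above on $[0,t_1]$ by Definition \ref{sol}, and afterwards because the branches are regular. The support functions of the two arcs,
\[
h_i(\theta,t)=\max_x\,\big(x\sin\theta-u_i(x,t)\cos\theta\big),
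\]
thus solve the equation $h_t=-af_\e\big(1/(h_{\theta\theta}+h)\big)$ with uniform parabolicity on $J'$. After shrinking $J'$, their limits as $\e\to0$ are smooth on $J'\times(0,T]$, are continuous up to $t=0$, and agree at time $T$.

Suppose $h_1-h_2$ has alternating signs at $k+1$ angles. Set $u_i=+\infty$ outside the domain of its arc. For these angles, the maximizers of $x\sin\theta-\min(u_1,u_2)\cos\theta$ are in increasing order, and $u_1-u_2$ has alternating signs at them. All but the first and last lie in both domains. So the arcs cross at least $k-2$ times, and $k\le N+2$. This bound passes to the limit.

Lemma \ref{harnack} now gives $h_1=h_2$ on $J'\times[0,T]$. Two distinct arcs of $\gamma_0$ then coincide, contrary to transversality.
\end{proof}

Call a regular point \textbf{simple} if it is the only preimage of its image under $\gamma^*$.

\begin{corollary}\label{simple}
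In the cases of Theorem \ref{hair}, every arc of positive $ds^*$-measure contains a simple point.
\end{corollary}

\begin{proof}
Take an open regular subarc whose image misses the finitely many images of non-regular points. Each point of this image has finitely many preimages; choose one with the fewest. Nearby, $\gamma^*$ consists of one graph for each preimage. By minimality, the nearby points of our subarc lie on all these graphs. Since there is no hair, there is just one graph.
\end{proof}

In a fixed small disc about the image of a simple point, $\gamma(\cdot,t)$ is a single graph for $t$ near $T$. In the plane, the winding numbers on its two sides differ by one. This proves the last assertion of Theorem \ref{hair}.

\section{Balanced figure-eights}

\begin{definition}
A \textbf{figure-eight} is a smooth closed immersed curve with exactly one self-intersection, which is transverse, and whose two loops bound discs with disjoint interiors. These discs are its \textbf{lobes}.
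\end{definition}

\subsection{Flows that do not depend on orientation}

We first show that a singularity requires a short loop. This is a version of Oaks' theorem \cite{O}. We give a direct proof, using Hamilton's isoperimetric ratio \cite{H} and Altschuler's blow-up argument \cite{Alt}.

\begin{proposition}\label{loop}
In case \textup{(i.)} of Theorem \ref{hair}, suppose that $V$ is affine in $k$, that $T$ is a singular time, and that $L^*>0$. Then along a sequence $t_n\to T$ the curve contains loops whose lengths tend to zero.
\end{proposition}

\begin{proof}
Suppose not, and fix a small $\ell>0$. By Corollary \ref{simple}, there is an arc $I$ with simple endpoints and a non-regular interior point, such that $\gamma(I,t)$ is embedded and has length at most $\ell$ for $t_1\le t<T$. We work in normal coordinates at the singular point, with Euclidean lengths and angles. Up to tangential terms,
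\[
\gamma_t=a\gamma_{ss}+\mathbf b,
\]
where $a>0$ and $\mathbf b$ are smooth functions of the position and the unoriented tangent line. For $\sigma_1<\sigma_2$ in $I$, let $\xi=\gamma(\sigma_2)-\gamma(\sigma_1)$, and let $A$ be the signed area bounded by the arc and its chord. We claim that for some constant $Q$,
\begin{equation}\label{iso}
|A|\le Q|\xi|^2\qquad(t_1\le t<T).
\end{equation}

The ratio $|A|/|\xi|^2$ extends by zero to the diagonal. It is bounded when either point is an endpoint of $I$, because the endpoints are simple. If the claim fails, the ratio first reaches any given large value $Q$ at an interior pair. There the open chord misses the arc. Otherwise $A$ and $|\xi|$ would split additively, and one of the two pieces would have a larger ratio. Choose the orientation so that $A>0$. Then $Z=Q|\xi|^2-A$ has a first zero minimum at this pair.

Let $\partial_i$ denote the arclength derivative at $\sigma_i$. We have $\partial_iA=\frac12\xi\times\tv_i$, so $\partial_iZ=0$ makes both tangents perpendicular to $\xi$ up to an angle $O(1/Q)$. Thus $\tv_2=\pm\tv_1+O(1/Q)$. By the theorem of turning tangents, the arc turns through at least $\pi-O(1/Q)$.

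With the same sign, set $\mathcal D=\sqrt{a_2}\,\partial_2\pm\sqrt{a_1}\,\partial_1$, freezing the coefficients. Then $\mathcal D\xi$ and $\mathbf b_2-\mathbf b_1$ are $O(|\xi|+1/Q)$. Tangential velocities do not affect $Z_t$ at a critical point, and we compute
\begin{align*}
(\partial_t-\mathcal D^2)|\xi|^2&=2\xi\cdot(\mathbf b_2-\mathbf b_1)-2|\mathcal D\xi|^2,\\
(\partial_t-\mathcal D^2)A&=-\int_{\sigma_1}^{\sigma_2}(a\kappa+\mathbf b\cdot\mathbf n)\,ds+\tfrac12\xi\times(\mathbf b_1+\mathbf b_2)\mp\sqrt{a_1a_2}\,\tv_2\times\tv_1 .
\end{align*}
Since $Q|\xi|^2=A=O(\ell^2)$ and the total curvature is bounded,
\[
0\ge(\partial_t-\mathcal D^2)Z=\int_{\sigma_1}^{\sigma_2}a(0,\theta)\,d\theta+O(\ell+1/Q)\ge\pi\min a-O(\ell+1/Q).
\]
This is false for small $\ell$ and large $Q$, which proves \eqref{iso}.

The curvature is unbounded on $I$ and bounded near its ends. Rescaling at successive maxima gives a complete ancient solution of $V=a(0,\theta)\kappa$ that is not straight at time $0$. It has bounded curvature and finite total curvature, and it satisfies \eqref{iso}. By \eqref{total}, the scale-invariant integral $\int^T\sum_{\kappa=0}|\kappa_s|\,dt$ is finite. So the limiting curvature has no simple zeros, and by Sturm's theorem it does not change sign. Each slice is proper, and it is embedded because \eqref{iso} excludes simple loops. It therefore bounds a convex set.

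Let $\varphi$ be the angle between the asymptotic directions of a slice that is not straight. Apply \eqref{iso} to distant chords perpendicular to their bisector. This gives $\tan(\varphi/2)\ge1/(4Q)$, so every slice is an entire graph of slope at most $4Q$ over some line. By the maximum principle, it remains such a graph over that line. Its slope solves a uniformly parabolic equation $p_t=(g(p)p_x)_x$. Nash's H\"older estimate, applied from times tending to $-\infty$, shows that the slice at time $0$ is straight. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}: sufficiency in (i.), and (ii.)]
These flows are in class (A), and comparison with a circle keeps the curve in a compact set. A figure-eight is not regularly homotopic to an embedded curve. So by Sturm's theorem it remains a figure-eight. The areas of its lobes satisfy
\[
\frac d{dt}(A_1-A_2)=-\int V\,ds=K_M(A_1-A_2).
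\]
In the plane the second equality holds because $\theta$ is single-valued, and in (ii.) it follows from Gauss--Bonnet. Hence $A_1=A_2$ at all times.

Suppose that the maximal time $T$ is finite and $L^*>0$. By Proposition \ref{loop}, the boundary of one lobe has length tending to zero along a sequence. Its area also tends to zero, since on the sphere a lobe covers less than half of the surface. So both areas tend to zero. But near a simple point one side of the curve lies in a lobe, which bounds $A_1+A_2$ from below. Hence $L^*=0$, and the curve shrinks to a point.

It remains to show that $T<\infty$. In the plane $A_i'\le-\pi\min a$, and in the hyperbolic plane $A_i'\le-\pi$. Suppose that $T=\infty$ on the unit sphere. Then the curvature tends to zero uniformly, and every sequence of times tending to infinity has a subsequence along which the curve converges smoothly to a closed geodesic, possibly multiply covered (\cite{G1}, \cite[Lemma 3.1]{A4}). A curve near a $k$-fold great circle has at least $k-1$ crossings, and none if $k=1$. So $k=2$, and the area $m(t)>0$ outside the lobes tends to zero.

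Choose such a sequence $t_n\to\infty$ with $m(t)\le m(t_n)$ for all $t\ge t_n$. For $t$ in compact intervals, write the curve at time $t_n+t$ as a $4\pi$-periodic graph $u_n$ over the limiting circle. Put
\[
W_n(x,t)=\big(u_n(x,t)-u_n(x+2\pi,t)\big)/m(t_n).
\]
Then $W_n(x+2\pi,t)=-W_n(x,t)$, and $W_n(\cdot,t)$ has exactly one zero modulo $2\pi$. It solves a linear equation whose coefficients converge to those of $W_t=W_{xx}+W$. The integral $\int_0^{2\pi}|W_n|\,dx$ is $1+o(1)$ at $t=0$, and at most $1+o(1)$ for $t>0$. So a subsequence converges for $t>0$ to a solution $W$ that is bounded in $L^1$. Lemma \ref{harnack}, on the time interval $[-1,2]$, shows that $W\not\equiv0$.

The modes $e^{\pm ix/2}$ grow like $e^{3t/4}$, so $W(\cdot,t)$ is orthogonal to them. On the other hand, $W(x,t)\sin\frac{x-x_0}2$ has one sign, where $x_0$ is a limit of zeros of $W_n(\cdot,t)$. Hence $W\equiv0$, a contradiction.
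\end{proof}

\begin{proof}[Proof of Corollary \ref{leg}]
The projection is balanced, because $\oint y\,dx=\oint dz=0$. It converges to a point and its length tends to zero. So the height $\int y\,dx$, measured from the marked point, tends to zero uniformly.
\end{proof}

\subsection{Flows that depend on orientation}

\begin{proof}[Proof of Theorem \ref{main}: necessity in (i.)]
After a rotation, $a(0)>a(\pi)$. Graphs oriented to the right and to the left satisfy $u_t=G_1[u]$ and $u_t=G_2[u]$ respectively, where
\[
G_1[u]=\frac{a(\arctan u_x)\,u_{xx}}{1+u_x^2},\qquad G_2[u]=\frac{a(\pi+\arctan u_x)\,u_{xx}}{1+u_x^2}.
\]
Choose $0<k_1<k_2<1$ with $\mu=\frac12(a(0)k_1-a(\pi)k_2)>0$. Take smooth functions $\psi_1,\psi_2$ on $[-1,1]$ with $\psi_i=k_ix^2$ for $x\ge-1/2$, with $\psi_1<\psi_2$ for $x\ne0$, and with $\psi_2(-1)=-\psi_1(-1)=2$. For small $\eta>0$, put
\[
v_1=\psi_1-\eta+t(G_1[\psi_1]-\mu),\qquad v_2=\psi_2+\eta+t(G_2[\psi_2]+\mu).
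\]
On an interval $[0,t_0]$ independent of $\eta$, the function $v_1$ is a strict subsolution for $G_1$, the function $v_2$ is a strict supersolution for $G_2$, and $|v_i(-1,t)|>1$. These barriers cross:
\begin{equation}\label{cross}
v_2(0,t)-v_1(0,t)=2(\eta-\mu t).
\end{equation}

For small $\rho>0$, take a smooth closed curve in $|y|\le1$ with zero signed area and the following properties. It consists of a rightward graph $u_1$ and a leftward graph $u_2$ over $[-4,\rho]$, joined at two vertical tangents with nonzero curvature. On $[-1,\rho]$ we have $\psi_1\le u_1\le u_2\le\psi_2$. Apart from their ends, the graphs meet only at the origin and at a transverse crossing over $x=-2$. The length is bounded above, and the area enclosed in $\{x<-1\}$ is bounded below, independently of $\rho$.

Separate the graphs at the origin by a smooth perturbation of size less than $\eta$, and restore the signed area in the left lobe. This gives a balanced figure-eight with $v_1<u_1\le u_2<v_2$ on $[-1,\rho]$.

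By the maximum principle and Sturm's theorem for $\theta$, its evolution consists of two graphs over an interval $[X_-(t),X_+(t)]$, with $u_2>u_1$ just to the left of $X_+$. The length decreases at the rate $\int a\kappa^2ds$, so $\int_0^t\!\int|V|\,ds\,dt\le C\sqrt t$. After decreasing $t_0$, independently of $\rho$ and $\eta$, the area enclosed in $\{x<-1\}$ therefore stays bounded below for $t\le t_0$. It suffices to show that a singularity occurs by time $t_0$.

Suppose none does. While $X_+\ge0$, we have $v_1<u_1$ and $u_2<v_2$ on $[-1,X_+]$. Indeed, a first contact cannot be interior. It cannot be at $x=-1$, because $|y|\le1$ on the curve. It cannot be at $X_+$, where $\partial_xu_1\to+\infty$ and $\partial_xu_2\to-\infty$. In particular $v_1<v_2$ at $X_+$, so by \eqref{cross} the point $X_+$ cannot first reach $0$ after time $\eta/\mu$. Nor can it do so earlier, if $\eta$ is small depending on $\rho$. Hence $X_+(t_0)>0$.

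However, the initial curve lies in the disc of radius $5$ centered at $(2\rho-5,0)$. Comparison with shrinking circles gives $X_+(t_0)\le2\rho-\frac15t_0\min a$, which is negative for small $\rho$.
\end{proof}

\subsection{A crystalline figure-eight that collapses to a segment}\label{crys}

Replace $a$ by the $\pi$-periodic measure with a unit mass at each multiple of $\pi/2$. This gives the crystalline flow of Angenent--Gurtin \cite{AG} and Taylor \cite{T} for polygons with horizontal and vertical edges. An edge of length $l$ whose ends turn the same way moves to that side with speed $1/l$, and the other edges are stationary. For sublinear crystalline laws, even convex polygons can collapse to segments \cite{An}. The next example uses the linear law.

\begin{proposition}
Under this flow, there is a polygonal figure-eight that stays balanced and converges to the segment $[-1,1]\times\{0\}$ at its first singular time.
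\end{proposition}

\begin{proof}
Fix $c_1>c_2>0$. For $t<T$, define $s_i>0$, $y_i$ and $h_i$ by
\[
c_i(s_i^2+s_i^3/3)=T-t,\qquad y_i=c_is_i^2/2,\qquad h_i=c_is_i(2+s_i).
\]
Consider the closed polygon with successive vertices
\begin{gather*}
(-1,y_1),\quad(1+s_1,y_1),\quad(1+s_1,y_1-h_1),\quad(1,y_1-h_1),\\
(1,y_2),\quad(-1-s_2,y_2),\quad(-1-s_2,y_2-h_2),\quad(-1,y_2-h_2).
\end{gather*}
The edges on $x=\pm1$ have opposite turns at their ends. The other six have equal turns, and they move as required because
\[
s_i'=-1/h_i,\qquad y_i'=-1/(2+s_i),\qquad(y_i-h_i)'=1/s_i .
\]
Since $s_1<s_2$ and $y_i=(T-t)/(2+2s_i/3)$, we have $y_1>y_2>0>y_i-h_i$. So the only self-intersection is a transverse crossing at $(-1,y_2)$. The lobes have areas $s_1h_1+2(y_1-y_2)$ and $s_2h_2$, and both equal $3(T-t)-2y_2$. Finally, $s_i$, $y_i$ and $h_i$ tend to zero as $t\to T$.
\end{proof}

\end{document}
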